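\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\Lap}{(-\Delta)^{\frac{\alpha}{2}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Existence, uniqueness and symmetry breaking for a doubly critical fractional Hardy--Sobolev problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the positive finite energy solutions of
\[
\Lap u-\gamma\frac{u}{|x|^\alpha}=u^{2^*_\alpha-1}+\frac{u^{2^*_\alpha(s)-1}}{|x|^s}\quad\text{in }\R^n,
\]
where $0<s<\alpha<2$ and $n>\alpha$. Ghoussoub and Shakerian obtained a solution for $0\le\gamma<\gamma_H$, where $\gamma_H$ is the fractional Hardy constant. We prove that on this whole range the solution is unique up to dilations and nondegenerate. We also prove that the problem is solvable for every $\gamma<\gamma_H$ if and only if $n\ge2$ or $s<n-\alpha$, and that it is never solvable for $\gamma\ge\gamma_H$. The mountain pass level is attained for every $\gamma<\gamma_H$ if and only if $s<n-\alpha$. When $s>n-\alpha$, non-radial solutions exist for all small $\gamma<0$, so that uniqueness is lost exactly at $\gamma=0$.
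\end{abstract}

\section{Introduction}

This paper is concerned with the doubly critical problem
\begin{equation}\label{main}
\left\{\begin{array}{rll}
\Lap u-\gamma\dfrac{u}{|x|^\alpha}&=u^{2^*_\alpha-1}+\dfrac{u^{2^*_\alpha(s)-1}}{|x|^s}&\text{in }\R^n,\\[2mm]
u&>0&\text{in }\R^n,
\end{array}\right.
\end{equation}
where $\gamma\in\R$ and, throughout, $0<s<\alpha<2$ and $n>\alpha$. We abbreviate
\[
a=\frac{n-\alpha}2,\qquad b=\frac{n+\alpha}2,\qquad p=2^*_\alpha=\frac na,\qquad q=2^*_\alpha(s)=\frac{n-s}a .
\]
By a \emph{solution} we mean a weak solution, positive almost everywhere, in the completion $\Hs=H^{\frac\alpha2}(\R^n)$ of $C_0^\infty(\R^n)$ for the norm $\|u\|=\|(-\Delta)^{\frac\alpha4}u\|_{L^2}$. The problem is invariant under the dilations $T_ru(x)=r^au(rx)$. The best constant in the fractional Hardy inequality is $\gamma_H=2^\alpha\Gamma^2(\frac b2)/\Gamma^2(\frac a2)$.

The local version of (\ref{main}) was solved for all $\gamma$ below the Hardy constant by Filippucci, Pucci and Robert \cite{FPR}. For the fractional Laplacian, Ghoussoub and Shakerian \cite{GS} found a nontrivial weak solution when $0\le\gamma<\gamma_H$. The sign condition comes from the Sobolev term, since the corresponding inequality has no extremal for $\gamma<0$. Negative values of $\gamma$ were later reached for variants in which both critical terms carry a singular weight (see Chen \cite{Chen} and Li--Yang \cite{LY}). In \cite{LY} the condition $\gamma\ge0$ returns as soon as one weight is absent.

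More is known with a single critical power and $\gamma\ge0$. For the symmetry of solutions, the uniqueness of minimizers and nondegeneracy, see \cite{DMPS}, \cite{MN}, \cite{ADG} and \cite{DGK}. Uniqueness of all positive solutions was recently obtained for certain one-dimensional fractional Schr\"odinger equations in \cite{JZZ} and \cite{SZZ}, for operators different from the one that arises here. We know of no earlier uniqueness result for (\ref{main}).

For $r>1$ set $N_r(u)=\int_{\R^n}|u|^r|x|^{ar-n}dx$. Thus $N_2$, $N_q$ and $N_p$ are the Hardy, Hardy--Sobolev and Sobolev integrals. For $\gamma<\gamma_H$, the energy and its mountain pass level are
\[
\Phi_\gamma(u)=\frac12\|u\|^2-\frac\gamma2N_2(u)-\frac1pN_p(u_+)-\frac1qN_q(u_+),\qquad
c(\gamma)=\inf_{u_+\ne0}\ \max_{\kappa\ge0}\Phi_\gamma(\kappa u).
\]
A \emph{ground state} is a solution with energy $c(\gamma)$. In Section 3 we determine how far the mountain pass construction of \cite{GS} can go.

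\begin{theorem}\label{ground}
There is $\gamma_*=\gamma_*(n,\alpha,s)\in[-\infty,0)$ such that (\ref{main}) has a ground state if $\gamma_*<\gamma<\gamma_H$, and has none if $\gamma<\gamma_*$. Moreover:
\begin{enumerate}
\item $\gamma_*=-\infty$ if and only if $s<n-\alpha$. This is always the case when $n\ge2\alpha$.
\item If $s>n-\alpha$, there is also a ground state for $\gamma=\gamma_*$.
\end{enumerate}
\end{theorem}

In Section 4 we decide when the condition $\gamma\ge0$ can be dropped from the existence theorem.

\begin{theorem}\label{exist}
\begin{enumerate}
\item If $\gamma\ge\gamma_H$, then (\ref{main}) has no solution.
\item If $n\ge2$ or $s<n-\alpha$, then (\ref{main}) has a solution for every $\gamma<\gamma_H$. It can be taken radial if $n\ge2$.
\item If $n=1$ and $s\ge1-\alpha$, there is $\gamma_0\in(-\infty,\gamma_*]$ such that (\ref{main}) has a solution for $\gamma_*<\gamma<\gamma_H$, and has no solution at all for $\gamma<\gamma_0$.
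\end{enumerate}
\end{theorem}

In Section 5 we classify the solutions on the whole range treated in \cite{GS}. No assumption is made on their symmetry, energy level or Morse index.

\begin{theorem}\label{unique}
Let $0\le\gamma<\gamma_H$. Then (\ref{main}) has exactly one solution $u$ up to dilations, and $u$ is radial and nonincreasing. Every weak solution in $\Hs$ of the equation linearized at $u$ is a multiple of $x\cdot\nabla u+au$.
\end{theorem}

Section 6 shows that here the condition $\gamma\ge0$ cannot be removed.

\begin{theorem}\label{break}
\begin{enumerate}
\item If $s>n-\alpha$, there is $\gamma_1\in(\gamma_*,0)$ such that for every $\gamma\in(\gamma_1,0)$, problem (\ref{main}) has a non-radial solution that is not a ground state.
\item If $s<n-\alpha$, no ground state is radial when $-\gamma$ is large.
\end{enumerate}
In both cases uniqueness up to dilations fails.
\end{theorem}

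The threshold $s=n-\alpha$ is a low-dimensional effect of Brezis--Nirenberg type \cite{BN}. Its counterpart for the scalar field equation with combined powers in $\R^3$ appears in \cite{DPG}, \cite{WW} and \cite{AIKN}. Our nonexistence results rest on a reverse H\"older inequality valid for all solutions (Proposition \ref{reverse}), which avoids blow-up analysis. Uniqueness rests on a linear Liouville theorem (Proposition \ref{liouville}). This is a Fourier version of the monotonicity formula of Cabr\'e--Sire \cite{CS} and Frank--Lenzmann--Silvestre \cite{FLS}, combined with an analysis of indicial roots in the spirit of \cite{Ao}. It applies to solutions that are singular at the origin, and it does not require a homogeneous nonlinearity.

Some questions remain open. In Theorem \ref{exist}(3) we do not determine which $\gamma\in[\gamma_0,\gamma_*]$ admit a solution. We do not decide whether a ground state exists at $\gamma_*$ when $s=n-\alpha$. Nor do we know whether radial solutions are unique for $\gamma<0$, or where uniqueness first fails when $s\le n-\alpha$.

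\section{Preliminaries and the functional setting}

The Hardy, Sobolev and Hardy--Sobolev inequalities \cite[Lemma 2.1]{GS} read
\[
\gamma_HN_2(u)\le\|u\|^2,\qquad N_r(u)^{2/r}\le C\|u\|^2\quad(2\le r\le p).
\]
For $\gamma<\gamma_H$, the formula $\|u\|_\gamma^2=\|u\|^2-\gamma N_2(u)$ therefore defines an equivalent norm. We write $\langle\cdot,\cdot\rangle$ for the scalar product of $\Hs$, and $I_\alpha(x)=c|x|^{\alpha-n}$ for the fundamental solution of $\Lap$. When $\gamma\le0$ we put $\lambda=-\gamma$.

We identify $u$ with the function $v(t,\theta)=e^{at}u(e^t\theta)$ on the cylinder $\Cy=\R\times\mathbb S^{n-1}$, where $\mathbb S^0=\{\pm1\}$. Dilations become translations in $t$, and $N_r(u)=\int_\Cy|v|^r$. The ground state representation of \cite{FLSe} gives
\[
\|u\|^2=\gamma_H\int_\Cy v^2+\mathcal E(v,v),\qquad
\mathcal E(v,v)=\frac12\iint_{\Cy\times\Cy}K\,\big(v(t,\theta)-v(t',\theta')\big)^2,
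\]
with $K=c_{n,\alpha}(2\cosh(t-t')-2\theta\cdot\theta')^{-b}$. Thus $\Hs$ becomes $H^{\frac\alpha2}(\Cy)$. If $P$ denotes the operator of this quadratic form, then (\ref{main}) becomes
\begin{equation}\label{cyl}
Pv-\gamma v=f(v):=v^{p-1}+v^{q-1}.
\end{equation}
This equation is invariant under $t\mapsto-t$. On spherical harmonics of degree $\ell$ (even or odd functions if $n=1$), $P$ is the Fourier multiplier in $t$ with symbol $\Psi_\ell(i\xi)$, where
\[
\Psi_\ell(z)=2^\alpha\,\frac{\Gamma(\frac{b+\ell+z}2)\,\Gamma(\frac{b+\ell-z}2)}{\Gamma(\frac{a+\ell+z}2)\,\Gamma(\frac{a+\ell-z}2)};
\]
see \cite{Yafaev} and \cite{DG}. We write $\Psi=\Psi_0$, so that $\Psi(0)=\gamma_H$. By Stirling's formula, $|\Psi_\ell(\tau+i\xi)|\sim|\xi|^\alpha$ as $|\xi|\to\infty$, uniformly for bounded $\tau$.

Let $\gamma<\gamma_H$. Since $\langle u,u_-\rangle\le-\|u_-\|^2$, critical points of $\Phi_\gamma$ are nonnegative. By the strong maximum principle \cite{JW2}, the nonzero ones are exactly the solutions of (\ref{main}). They satisfy $\|u\|_\gamma^2=N_p(u)+N_q(u)$ and
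\begin{equation}\label{energy}
c(\gamma)\le\max_{\kappa\ge0}\Phi_\gamma(\kappa u)=\Phi_\gamma(u)=\frac\alpha{2n}N_p(u)+\Big(\frac12-\frac1q\Big)N_q(u).
\end{equation}
The number $c(\gamma)$ is positive and is the mountain pass level of $\Phi_\gamma$, so there is a Palais--Smale sequence at that level \cite[Chapter 4]{Willem}. Palais--Smale sequences are bounded, because
\begin{equation}\label{bounded}
\Phi_\gamma(u)-\tfrac1q\Phi_\gamma'(u)u\ge\big(\tfrac12-\tfrac1q\big)\|u\|_\gamma^2 .
\end{equation}
Their weak limits are critical points. We shall use the following form of Lions' lemma \cite{Lions}.

\begin{lemma}\label{lions}
Let $(u_k)$ be bounded in $\Hs$, with $\liminf N_q(u_k)>0$. Then, after dilations, a subsequence converges weakly to a nonzero limit. If $n\ge2$ and the $u_k$ are radial, it suffices that $\liminf(N_p+N_q)(u_k)>0$.
\end{lemma}

\begin{proof}
Let $Q_j=(j,j+1)\times\mathbb S^{n-1}$ and $r=2+\frac{2\alpha}n$. If the conclusion fails, then $\sup_j\|v_k\|_{L^2(Q_j)}\to0$ by Rellich's theorem. Summing the inequalities
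\[
\int_{Q_j}|v_k|^r\le C\|v_k\|_{L^2(Q_j)}^{r-2}\|v_k\|^2_{H^{\alpha/2}(Q_j)}
\]
gives $N_r(u_k)\to0$. Hence $N_q(u_k)\to0$ by interpolation. In the radial case $(v_k)$ is bounded in $H^{\frac\alpha2}(\R)$. For $n\ge2$ this space embeds in $L^{r'}(\R)$ for some $r'>p$, so $N_p(u_k)\to0$ as well.
\end{proof}

Set $S_\gamma=\inf\|u\|_\gamma^2/N_p(u)^{2/p}$, $S=S_0$ and $c_\infty=\frac\alpha{2n}S^{n/\alpha}$. The constant $S$ is attained \cite{Lieb} by the functions
\[
U_{\mu,y}(x)=C_{n,\alpha}\,\mu^a(\mu^2+|x-y|^2)^{-a},
\]
normalized so that $\Lap U=U^{p-1}$ and $\|U\|^2=N_p(U)=S^{n/\alpha}$. We fix a unit vector $e$ and write $U_\epsilon=U_{\epsilon,e}$.

\begin{lemma}\label{bubble}
As $\epsilon\to0$, both $N_2(U_\epsilon)$ and $N_q(U_\epsilon)$ tend to $0$. If $s<n-\alpha$, then $N_2(U_\epsilon)=o(N_q(U_\epsilon))$. If $s>n-\alpha$, then $N_q(U_\epsilon)=o(N_2(U_\epsilon))$.
\end{lemma}

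\begin{proof}
For $r\in\{2,q\}$ let $m_r=\min\{ar,n-ar\}$. Integrating over $B_{1/2}(0)$ and over $B_\epsilon(e)$ gives $N_r(U_\epsilon)\ge c\,\epsilon^{m_r}$. For $0<\tau<m_r$ we have $U_\epsilon^r\le C\epsilon^\tau|x-e|^{-ar-\tau}$, hence $N_r(U_\epsilon)\le C_\tau\epsilon^\tau$. Now $m_2=\min\{\alpha,n-\alpha\}$ and $m_q=\min\{s,n-s\}$. Since $s<\alpha$, we get $m_q<m_2$ if $s<n-\alpha$, and $m_2<m_q$ if $s>n-\alpha$.
\end{proof}

\section{Proof of Theorem \ref{ground}}

\subsection{A compactness criterion}

\begin{proposition}\label{compact}
If $\gamma<\gamma_H$ and $c(\gamma)<\frac\alpha{2n}S_\gamma^{n/\alpha}$, then there is a ground state.
\end{proposition}

\begin{proof}
Let $(u_k)$ be a Palais--Smale sequence at level $c(\gamma)$. Suppose that $N_q(u_k)\to0$ along a subsequence. Then $\|u_k\|_\gamma^2$ and $N_p((u_k)_+)$ both tend to $\frac{2n}\alpha c(\gamma)>0$. The definition of $S_\gamma$ gives $\frac{2n}\alpha c(\gamma)\ge S_\gamma^{n/\alpha}$, which is excluded.

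By Lemma \ref{lions} we may therefore assume that $u_k\rightharpoonup u\ne0$, and $u$ is a solution. Fatou's lemma, applied to $\Phi_\gamma(u_k)-\frac12\Phi_\gamma'(u_k)u_k$, gives $\Phi_\gamma(u)\le c(\gamma)$. Equality follows from (\ref{energy}).
\end{proof}

\subsection{A reverse H\"older inequality in low dimensions}

\begin{proposition}\label{reverse}
Assume $s\ge n-\alpha$, and let $u$ be any solution of (\ref{main}) with $\gamma=-\lambda<0$.
\begin{enumerate}
\item If $\lambda\ge8^\alpha$, then $N_q(u)\le C\lambda^{1-\frac s\alpha}N_2(u)$, where $C=C(n,\alpha,s)$.
\item If $s>n-\alpha$ and $\lambda\le\Lambda$, then $N_q(u)\le CN_2(u)^{1+\beta}$, where $C,\beta>0$ depend only on $n,\alpha,s,\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
The hypothesis means that $q\le p-2$. In particular $p>4$. Put $g=u^{p-1}+|x|^{-s}u^{q-1}$, so that $\Lap u=g-\lambda|x|^{-\alpha}u$. Fix $\rho\in(0,\frac18]$ with $\lambda\rho^\alpha\le1$. For $y\ne0$ set
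\[
R=\rho|y|,\qquad M(y)=\int_{\R^n}\frac{R^\alpha\,u(x)}{(R+|x-y|)^{n+\alpha}}\,dx,\qquad m=R^{n-\alpha}M(y).
\]
Let $\chi\in C_0^\infty(B_1)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. The constants $C$ below do not depend on $u$, $y$, $\lambda$ or $\rho$.

We first test the equation with $\eta=\chi(\frac{\cdot-y}{4R})$. We have $|\Lap\eta|\le CR^n(R+|x-y|)^{-n-\alpha}$, and $\lambda|x|^{-\alpha}\le2^\alpha R^{-\alpha}$ on the support of $\eta$. Therefore
\begin{equation}\label{L1}
\int_{B_{2R}(y)}u^{p-1}\le\int_{B_{2R}(y)}g\le Cm.
\end{equation}

Next we truncate the Riesz kernel, as in \cite{Silvestre}. The function $h=\Lap((1-\chi)I_\alpha)$ is bounded. For $|x|\ge2$ it equals $-\Lap(\chi I_\alpha)=O(|x|^{-n-\alpha})$. With $k=\chi(\cdot/R)I_\alpha$ and $h_R=R^{-n}h(\cdot/R)$ we have $\Lap k=\delta_0-h_R$. Hence, on $B_R(y)$,
\[
u=h_R*u+k*\Lap u\le CM(y)+I_\alpha*\big(g\mathbf 1_{B_{2R}(y)}\big).
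\]
Convolution with $I_\alpha$ maps $L^1$ to weak $L^{p/2}$, and $R^nM(y)^{p/2}=m^{p/2}$. So (\ref{L1}) yields
\[
\big|\{x\in B_R(y):u(x)>T\}\big|\le C(m/T)^{p/2}\qquad\text{for all }T>0.
\]
Let $\frac p2<r\le p-2$. We use this bound where $u\le T$, and (\ref{L1}) where $u>T$. Choosing $T=1/m$, we find
\[
\int_{B_R(y)}u^r\le Cm^{p/2}T^{r-p/2}+CmT^{r-p+1}=2Cm^{p-r}.
\]
Multiply by $|y|^{ar-n}R^{-n}$ and integrate in $y$. Since $x\in B_{\rho|y|}(y)$ whenever $|y-x|<\rho|x|/2$, we obtain
\begin{equation}\label{Nr}
N_r(u)\le C\rho^{n-2ar}\int_{\R^n}\big(|y|^aM(y)\big)^{p-r}\frac{dy}{|y|^n}.
\end{equation}
The function $M$ is bounded by a constant times the Hardy--Littlewood maximal function of $u$, and $|y|^{-\alpha}$ is an $A_2$ weight. By Muckenhoupt's theorem \cite{Muckenhoupt},
\begin{equation}\label{max}
\int_{\R^n}\big(|y|^aM(y)\big)^2\frac{dy}{|y|^n}\le CN_2(u).
\end{equation}

For (1), take $\rho=\lambda^{-1/\alpha}$ and $r=p-2=\alpha/a$. Then $N_{p-2}(u)\le C\lambda^{(2\alpha-n)/\alpha}N_2(u)$. We conclude by H\"older's inequality $N_q\le N_2^{1-\vartheta}N_{p-2}^\vartheta$, where $\vartheta=\frac{q-2}{p-4}=\frac{\alpha-s}{2\alpha-n}$.

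For (2), take $\rho=\min\{\Lambda^{-1/\alpha},\frac18\}$ and $\max\{q,\frac p2\}<r<p-2$. The Cauchy--Schwarz inequality and scaling give $|y|^aM(y)\le C_\rho N_2(u)^{1/2}$. By (\ref{Nr}) and (\ref{max}), it follows that $N_r(u)\le C_\rho N_2(u)^{(p-r)/2}$. As $p-r>2$, interpolation between $N_2$ and $N_r$ gives the claim.
\end{proof}

\subsection{End of proof of Theorem \ref{ground}}

For $0\le\gamma<\gamma_H$, the constant $S_\gamma$ is attained by some $w\ge0$ \cite[Theorem 1.1]{GS}. Since $N_q(w)>0$, we get $c(\gamma)\le\max_\kappa\Phi_\gamma(\kappa w)<\frac\alpha{2n}S_\gamma^{n/\alpha}$. So Proposition \ref{compact} gives a ground state. In particular $c(0)<c_\infty$.

Now let $\gamma=-\lambda\le0$, so that $S_\gamma\ge S$. By Lemma \ref{bubble}, the maximum point of $\kappa\mapsto\Phi_\gamma(\kappa U_\epsilon)$ tends to $1$ as $\epsilon\to0$. Hence, for small $\epsilon$,
\[
c(\gamma)\le c_\infty+\lambda N_2(U_\epsilon)-\tfrac1{2q}N_q(U_\epsilon).
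\]
Thus $c(\gamma)\le c_\infty$, with strict inequality if $s<n-\alpha$. Define
\[
\gamma_*=\inf\{\gamma\le0:\ c(\gamma)<c_\infty\}.
\]
For fixed $u$ with $u_+\neq0$, the map $\gamma\mapsto\max_\kappa\Phi_\gamma(\kappa u)$ is continuous and strictly decreasing. So $c$ is nonincreasing and upper semicontinuous. It follows that $\gamma_*<0$ and that $c(\gamma)=c_\infty$ for $\gamma\le\gamma_*$. Proposition \ref{compact} gives a ground state for $\gamma_*<\gamma\le0$. A ground state at some $\gamma<\gamma_*$ would give $c(\gamma')<c_\infty$ for $\gamma<\gamma'<\gamma_*$, which is impossible. We have also shown that $\gamma_*=-\infty$ if $s<n-\alpha$.

We claim that every ground state with $\gamma=-\lambda<0$ satisfies
\begin{equation}\label{necessary}
\lambda N_2(u)<N_q(u).
\end{equation}
Indeed, otherwise $SN_p(u)^{2/p}\le\|u\|^2\le N_p(u)$. Then $N_p(u)\ge S^{n/\alpha}$, and (\ref{energy}) gives $\Phi_\gamma(u)>c_\infty$. If $s\ge n-\alpha$ and $\lambda$ is large, (\ref{necessary}) contradicts Proposition \ref{reverse}(1). Hence $\gamma_*>-\infty$ in that case.

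Finally, let $s>n-\alpha$, and take ground states $u_k$ for negative values $\gamma_k\downarrow\gamma_*$. They are bounded by (\ref{bounded}). By (\ref{necessary}) and Proposition \ref{reverse}(2), $N_2(u_k)$ is bounded away from zero, and then so is $N_q(u_k)$. Lemma \ref{lions} gives a nonzero weak limit, which solves (\ref{main}) with $\gamma=\gamma_*$. By Fatou's lemma its energy is at most $c_\infty=c(\gamma_*)$, so it is a ground state. \qed

\section{Proof of Theorem \ref{exist}}

\subsection{A Pohozaev inequality in dimension one}

\begin{lemma}\label{poho}
Let $n=1$ and $\frac12<\alpha<1$. There is $C=C(\alpha)$ such that every solution of (\ref{main}) with $\gamma=-\lambda\le0$ satisfies
\[
(\alpha\lambda-C)N_2(u)\le\frac{2s}qN_q(u).
\]
\end{lemma}

\begin{proof}
We first show that $v\in H^1(\Cy)$, by an argument of Brezis--Kato type. For $T>0$ let
\[
\psi(v)=v\min\{v,T\}^{p-2},\qquad\omega(v)=v\min\{v,T\}^{\frac{p-2}2}.
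\]
Then $v\psi(v)=\omega(v)^2$ and $(\omega')^2\le C\psi'$. By the Cauchy--Schwarz inequality, $\mathcal E(\omega(v),\omega(v))\le C\mathcal E(v,\psi(v))$. Testing (\ref{cyl}) with $\psi(v)$ and using the Sobolev inequality, we get for $L\ge1$
\[
\|\omega(v)\|_{L^p}^2\le C\int_\Cy(v^{p-2}+v^{q-2})\,\omega(v)^2\le C_L\int_\Cy v^p+2C\Big(\int_{\{v>L\}}v^p\Big)^{1-\frac2p}\|\omega(v)\|_{L^p}^2 .
\]
Fix $L$ so large that the last term can be absorbed, and let $T\to\infty$. This gives $v\in L^{p^2/2}$. Since $p^2/2\ge2(p-1)$, we have $f(v)\in L^2$, and so $v\in H^\alpha\subset L^\infty$. Then $f(v)\in H^\alpha$, and $v\in H^{2\alpha}\subset H^1$.

For $\ell=0,1$ put $v_\ell=(v(\cdot,1)+(-1)^\ell v(\cdot,-1))/\sqrt2$ and $A_\ell(\xi)=\Psi_\ell(i\xi)+\lambda$. The functions $A_\ell$ are smooth and even. Stirling's formula for $\Gamma'/\Gamma$ gives $\frac d{d\xi}\log\Psi_\ell(i\xi)=\frac\alpha\xi+O(\xi^{-2})$. Since $\alpha<1$, it follows that
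\begin{equation}\label{symb}
|\alpha A_\ell(\xi)-\xi A_\ell'(\xi)-\alpha\lambda|\le C(\alpha).
\end{equation}

Let $F(v)=v^p/p+v^q/q$. Multiply (\ref{cyl}) by $e^{-i\epsilon t}\partial_tv$ and integrate. With the unitary Fourier transform, this gives
\[
\sum_\ell\int_\R A_\ell(\xi)(\epsilon-\xi)\,\hat v_\ell(\xi)\hat v_\ell(\epsilon-\xi)\,d\xi=\epsilon\int_\Cy F(v)e^{-i\epsilon t}.
\]
Symmetrizing under $\xi\mapsto\epsilon-\xi$ and dividing by $\epsilon/2$, we find
\[
\sum_\ell\int_\R\Big[A_\ell(\xi)-\xi\,\frac{A_\ell(\xi)-A_\ell(\xi-\epsilon)}\epsilon\Big]\hat v_\ell(\xi)\overline{\hat v_\ell(\xi-\epsilon)}\,d\xi=2\int_\Cy F(v)e^{-i\epsilon t}.
\]
The bracket is $O((1+|\xi|)^\alpha)$ uniformly for $|\epsilon|\le1$, so we may let $\epsilon\to0$:
\[
\sum_\ell\int_\R(A_\ell-\xi A_\ell')|\hat v_\ell|^2=\frac2pN_p(u)+\frac2qN_q(u).
\]
Subtract $1-\alpha$ times the identity $\sum_\ell\int A_\ell|\hat v_\ell|^2=N_p(u)+N_q(u)$. Since $1-\alpha=\frac2p=\frac{2(1-s)}q$, the result is
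\[
\sum_\ell\int_\R(\alpha A_\ell-\xi A_\ell')|\hat v_\ell|^2=\frac{2s}qN_q(u).
\]
The lemma now follows from (\ref{symb}).
\end{proof}

\subsection{End of proof of Theorem \ref{exist}}

(1) Suppose that $\gamma\ge\gamma_H$ and that $v$ is a solution. For $\varphi=\varphi(t)\in C_0^\infty(\R)$, test (\ref{cyl}) with $\varphi^2/(v+\epsilon)$. The elementary inequality $(A-B)(X^2/A-Y^2/B)\le(X-Y)^2$, valid for $A,B>0$, gives
\[
\int_\Cy\frac{f(v)}{v+\epsilon}\,\varphi^2\le\mathcal E(\varphi,\varphi)\le C\int_\R(\varphi')^2dt .
\]
The last step uses $\Psi(i\xi)-\gamma_H\le C\xi^2$. Take $\varphi=\chi(t/R)$ with $\chi(0)=1$, and let $R\to\infty$. We get $f(v)=0$, a contradiction.

(2) If $s<n-\alpha$, Theorem \ref{ground} provides a solution. If $n\ge2$, we restrict $\Phi_\gamma$ to radial functions, following \cite{FPR}. The mountain pass lemma gives a bounded Palais--Smale sequence for the restriction, at a positive level. The gradient of $\Phi_\gamma$ at a radial function is radial, so this is also a Palais--Smale sequence in $\Hs$. Since the level is positive, $\liminf(N_p+N_q)(u_k)>0$. Lemma \ref{lions} gives a nonzero radial weak limit, which is a solution.

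(3) Existence for $\gamma>\gamma_*$ is part of Theorem \ref{ground}. The inequalities $1-\alpha\le s<\alpha$ force $\alpha>\frac12$. If there is a solution with $\lambda\ge8^\alpha$, then Lemma \ref{poho} and Proposition \ref{reverse}(1) give $\alpha\lambda-C\le C\lambda^{1-s/\alpha}$. Hence $\lambda$ is bounded by a constant depending only on $\alpha$ and $s$. \qed

\section{Proof of Theorem \ref{unique}}

Throughout this section, $0\le\gamma<\gamma_H$. A solution exists by Theorem \ref{ground}.

\subsection{A linear Liouville theorem}

\begin{lemma}\label{symbol}
The function $\Psi-\gamma$ is holomorphic in the strip $|\re z|<b$. Its only zeros there are two simple zeros $\pm\sigma$, with $0<\sigma\le a$, and $\Psi>\gamma$ on $(-\sigma,\sigma)$. Moreover,
\begin{equation}\label{sign}
\re\Big[\Big(\frac\alpha2-i\xi\Big)\Big(\Psi\Big(\frac n2+i\xi\Big)-\gamma\Big)\Big]<0\qquad\text{for all }\xi\in\R.
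\end{equation}
\end{lemma}

\begin{proof}
The product formula for $\Gamma$ gives, with $\zeta=z^2$,
\[
\Psi(z)=\gamma_H\prod_{k\ge0}\frac{1-\zeta/(a+2k)^2}{1-\zeta/(b+2k)^2}.
\]
The intervals $[(a+2k)^2,(b+2k)^2]$ are disjoint, because $0<b-a<2$. If $\im\zeta>0$, the argument of the $k$-th factor is minus the angle under which the $k$-th interval is seen from $\zeta$. These angles have a sum in $(0,\pi)$. Thus $\Psi$ is not real when $\zeta$ is not real. For real $\zeta<a^2$, $\Psi$ is positive and has negative derivative in $\zeta$. It has a simple zero at $\zeta=a^2$, and it is negative for $a^2<\zeta<b^2$. This proves the statement on the zeros.

It suffices to prove (\ref{sign}) for $\gamma=0$ and $\xi\ge0$. Put $d=\alpha/4\in(0,\frac12)$ and $\eta=\xi/2$. Using $\Gamma(1-d-i\eta)=-(d+i\eta)\Gamma(-d-i\eta)$, we find
\[
\Big(\frac\alpha2-i\xi\Big)\Psi\Big(\frac n2+i\xi\Big)=-2^{\alpha+1}(d^2+\eta^2)\,Q,\qquad
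Q=\frac{\Gamma(\frac n2+d+i\eta)\,\Gamma(d-i\eta)}{\Gamma(\frac n2-d+i\eta)\,\Gamma(1-d-i\eta)}.
\]
For $x>0$ let $\vartheta(x)=\im\log\Gamma(x+i\eta)$. Its derivative $\vartheta'(x)=\sum_{k\ge0}\frac\eta{(x+k)^2+\eta^2}$ is nonnegative and nonincreasing. Therefore
\begin{align*}
0\le\arg Q&=\vartheta(\tfrac n2+d)-\vartheta(\tfrac n2-d)+\vartheta(1-d)-\vartheta(d)\\
&\le\vartheta(\tfrac12+d)-\vartheta(\tfrac12-d)+\vartheta(1-d)-\vartheta(d).
\end{align*}
The last expression is continuous in $\eta$ and vanishes at $\eta=0$. By the reflection formula, it is an argument of
\[
\frac{\Gamma(\frac12+d+i\eta)\,\Gamma(\frac12-d-i\eta)}{\Gamma(d+i\eta)\,\Gamma(1-d-i\eta)}=\tan\pi(d+i\eta).
\]
This number has real part $\sin(2\pi d)/(\cos2\pi d+\cosh2\pi\eta)>0$. Hence $0\le\arg Q<\frac\pi2$, and (\ref{sign}) follows.
\end{proof}

\begin{proposition}\label{liouville}
Let $W:\R\to\R$ be Lipschitz, with $W'\le\alpha W$ and $|W(t)|\le Ce^{-\epsilon|t|}$ for some $\epsilon>0$. Let $w=w(t)\in L^2(\R)$ be a real solution of $Pw-\gamma w=Ww$. Then the integral
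\[
J(w)=\int_\R e^{-\sigma t}Ww\,dt
\]
converges absolutely, and $J(w)=0$ implies $w=0$.
\end{proposition}

\begin{proof}
We may assume $\epsilon<\sigma$. Let $\tau_0=\sup\{\tau\in[0,b]:e^{-\tau t}w\in L^2\}$. Then $e^{-\tau t}Ww\in L^1\cap L^2$ for $-\epsilon<\tau<\tau_0+\epsilon$. Hence
\[
H(z)=\int_\R e^{-zt}Ww\,dt
\]
is holomorphic for $-\epsilon<\re z<\tau_0+\epsilon$, with bounded $L^2$ norms on the vertical lines of every closed substrip. On the imaginary axis, the equation reads
\begin{equation}\label{laplace}
\int_\R e^{-zt}w\,dt=\frac{H(z)}{\Psi(z)-\gamma}.
\end{equation}
Suppose that the right-hand side is holomorphic for $-\epsilon<\re z<\tau_1$, where $0<\tau_1\le\min\{\tau_0+\epsilon,b\}$. Since $|\Psi|\to\infty$ in the vertical direction, it again has bounded $L^2$ norms on the vertical lines of closed substrips. By the Paley--Wiener theorem, $e^{-\tau t}w\in L^2$ for $0\le\tau<\tau_1$, and (\ref{laplace}) holds on these lines. In particular $\tau_0\ge\tau_1$.

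By Lemma \ref{symbol} we can take $\tau_1=\min\{\tau_0+\epsilon,\sigma\}$. So $\tau_0\ge\sigma$, and $J(w)=H(\sigma)$ is well defined. If $J(w)=0$, the pole at $\sigma$ is removed, and we can take $\tau_1=\min\{\tau_0+\epsilon,b\}$. Then $\tau_0=b>\frac n2$.

In that case $\tilde w=e^{-nt/2}w$ lies in $L^2$. By (\ref{laplace}),
\[
\Big(\Psi\Big(\frac n2+i\xi\Big)-\gamma\Big)\,\widehat{\tilde w}(\xi)=\widehat{W\tilde w}(\xi).
\]
The multiplier has modulus at least $c(1+|\xi|)^\alpha$, and multiplication by $W$ preserves $H^\tau(\R)$ for $0\le\tau\le1$. After finitely many steps we get $\tilde w\in H^1(\R)$. Plancherel's theorem and an integration by parts now give
\begin{align*}
\int_\R\re\Big[\Big(\frac\alpha2-i\xi\Big)\Big(\Psi\Big(\frac n2+i\xi\Big)-\gamma\Big)\Big]\,|\widehat{\tilde w}|^2d\xi
&=\int_\R\Big(\tilde w'+\frac\alpha2\tilde w\Big)W\tilde w\,dt\\
&=\frac12\int_\R(\alpha W-W')\,\tilde w^2dt\ \ge\ 0 .
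\end{align*}
By (\ref{sign}), $\tilde w=0$.
\end{proof}

\subsection{Symmetry and decay of the solutions}

\begin{lemma}\label{radial}
Every solution $u$ is radial and nonincreasing. The corresponding function $v=v(t)$ satisfies $|v'|\le av$, and $v(t)\le C_\tau e^{-\tau|t|}$ for every $\tau<\sigma$.
\end{lemma}

\begin{proof}
We use moving planes, as \cite{DMPS} does for one power. Write
\[
g(x,u)=\gamma|x|^{-\alpha}u+u^{p-1}+|x|^{-s}u^{q-1},
\]
so that $u=I_\alpha*g(\cdot,u)$. For $\mu>0$ let $\Sigma_\mu=\{x_1>\mu\}$, let $x^\mu$ be the reflection of $x$ in $\partial\Sigma_\mu$, and put $u_\mu(x)=u(x^\mu)$. Note that $|x^\mu|<|x|$ on $\Sigma_\mu$.

Let $D_\mu=\{x\in\Sigma_\mu:u>u_\mu\}$ and $w=(u-u_\mu)\mathbf 1_{D_\mu}$. Since $u-u_\mu$ is antisymmetric, $w\in\Hs$ and $\|w\|^2\le\langle u-u_\mu,w\rangle$ (see \cite{JW1}). As $g(x^\mu,u_\mu)\ge g(x,u_\mu)$ on $\Sigma_\mu$, we get
\[
\|w\|^2\le\gamma N_2(w)+C\int_{D_\mu}\big(u^{p-2}+|x|^{-s}u^{q-2}\big)w^2 .
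\]
Let $\nu$ be the finite measure $(u^p+|x|^{-s}u^q)\,dx$. By H\"older's inequality,
\[
\Big(1-\frac\gamma{\gamma_H}\Big)\|w\|^2\le C\big(\nu(D_\mu)^{1-\frac2p}+\nu(D_\mu)^{1-\frac2q}\big)\|w\|^2 .
\]
So $D_\mu$ is a null set as soon as $\nu(D_\mu)$ is small. This is the case for large $\mu$.

Let $\mu_0\ge0$ be the smallest number such that $D_\mu$ is null for all $\mu>\mu_0$. For $x\in\Sigma_\mu$,
\begin{equation}\label{reflect}
u_\mu(x)-u(x)=\int_{\Sigma_\mu}\big(I_\alpha(x-y)-I_\alpha(x-y^\mu)\big)\big(g(y^\mu,u_\mu(y))-g(y,u(y))\big)\,dy .
\end{equation}
Suppose that $\mu_0>0$. By continuity in $L^p$, we have $u\le u_{\mu_0}$ in $\Sigma_{\mu_0}$. Since $s>0$, the inequality is strict by (\ref{reflect}). As $u_\mu\to u_{\mu_0}$ in measure, it follows that $\nu(D_\mu)\to0$ when $\mu\to\mu_0$. This contradicts the choice of $\mu_0$. Hence $\mu_0=0$. The direction $x_1$ is arbitrary, so $u$ is radial and nonincreasing.

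Thus $e^{-at}v(t)$ is nonincreasing. The same holds for the solution $v(-t)$, so $|v'|\le av$. In particular $v\in H^1(\R)$, and $v$ is bounded and tends to $0$ at $\pm\infty$.

On the cylinder, the integral equation reads $v=G_0*(\gamma v+f(v))$ with $G_0>0$. The classical formula $I_\alpha*|x|^{\tau-b}=\Psi(\tau)^{-1}|x|^{\tau-a}$ says that $\int G_0e^{\tau t}dt=1/\Psi(\tau)$ for $|\tau|<a$. Iterating, we get $v=G*f(v)$, where $G=\sum_{k\ge0}\gamma^kG_0^{*(k+1)}$. By Lemma \ref{symbol}, $\int Ge^{\tau|t|}dt<\infty$ for $0<\tau<\sigma$.

The bounded weight $e_L(t)=\min\{e^{\tau|t|},L\}$ satisfies $e_L(t)\le e^{\tau|t-t'|}e_L(t')$. Since $f(v)/v\to0$ at $\pm\infty$,
\[
\|e_Lv\|_\infty\le C\|e_Lf(v)\|_\infty\le\tfrac12\|e_Lv\|_\infty+C',
\]
with $C'$ independent of $L$. Letting $L\to\infty$ gives the decay.
\end{proof}

\subsection{End of proof of Theorem \ref{unique}}

\emph{Uniqueness.} Let $v_1,v_2$ be two solutions. Since $q>2$, Lemma \ref{radial} shows that the integrals $\int e^{-\sigma t}f(v_i)\,dt$ are finite and positive. A translation by $h$ multiplies such an integral by $e^{\sigma h}$. We may therefore assume that the two integrals are equal.

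The difference $w=v_1-v_2$ solves $Pw-\gamma w=Ww$, where
\[
W=\int_0^1f'(v_\kappa)\,d\kappa,\qquad v_\kappa=\kappa v_1+(1-\kappa)v_2 .
\]
The function $W$ decays exponentially. We have $|v_\kappa'|\le av_\kappa$ and $0\le vf''(v)\le(p-2)f'(v)$, so
\[
|W'|\le a(p-2)W=\alpha W .
\]
Our normalization means that $J(w)=0$. By Proposition \ref{liouville}, $v_1=v_2$.

\emph{Nondegeneracy.} Let $\phi\in\Hs$ solve $\Lap\phi=V\phi$, where $V=\partial_ug(x,u)$. Note that $0<V\le C|x|^{-\alpha}$. If $\phi$ is radial, Proposition \ref{liouville} applies with $W=f'(v)$. It shows that $J$ is injective on the space of radial solutions. This space is therefore spanned by $v'$, which corresponds to $x\cdot\nabla u+au$.

It remains to show that $\phi=0$ if $\phi$ is odd with respect to a hyperplane through the origin, say $\{x_1=0\}$. As in \cite{MN} and \cite{DGK}, we use $Y=-\partial_1u$ as a supersolution. Let $\mathcal G$ be the operator on $\Sigma_0$ with the positive symmetric kernel $I_\alpha(x-y)-I_\alpha(x-y^0)$. Then $\phi=\mathcal G(V\phi)$.

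The integrand in (\ref{reflect}) is nonnegative, and $u_\mu(x)=u(x-2\mu e_1)$. Divide (\ref{reflect}) by $2\mu$ and let $\mu\downarrow0$. Fatou's lemma gives, almost everywhere in $\Sigma_0$,
\[
Y\ge\mathcal G(VY+h),\qquad h=x_1\big(\alpha\gamma|x|^{-\alpha-2}u+s|x|^{-s-2}u^{q-1}\big)>0 .
\]
In particular $Y>0$. Put $\tilde V=V+h/Y>V$. By Schur's test with the function $\tilde V^{1/2}Y$, the operator $\tilde V^{1/2}\mathcal G\tilde V^{1/2}$ has norm at most $1$ on $L^2(\Sigma_0)$. Applying it to $\tilde V^{-1/2}V\phi$, we get
\[
\int_{\Sigma_0}\tilde V\phi^2\le\int_{\Sigma_0}\frac{V^2}{\tilde V}\,\phi^2\le\int_{\Sigma_0}V\phi^2<\infty .
\]
Hence $\phi=0$. \qed

\section{Proof of Theorem \ref{break}}

We first note that a non-radial solution $u$ rules out uniqueness. Choose an orthogonal map $O$ with $u\circ O\ne u$. If $u\circ O=T_ru$, then $r\ne1$, and $t\mapsto\int_{\mathbb S^{n-1}}v^2d\theta$ is periodic. This is impossible because $v\in L^2(\Cy)$.

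\subsection{Concentrating solutions for small negative $\gamma$}

Assume $s>n-\alpha$. We use a Lyapunov--Schmidt reduction \cite[Chapter 2]{AM}. Write $\Phi_\gamma=I+E$, where
\[
I(u)=\frac12\|u\|^2-\frac1pN_p(u_+),\qquad E(u)=\frac\lambda2N_2(u)-\frac1qN_q(u_+).
\]
Both functionals are $C^2$. The manifold $\mathcal Z=\{U_{\mu,y}\}$ consists of critical points of $I$, at level $c_\infty$. For $Z\in\mathcal Z$, the operator $I''(Z)$ is a compact perturbation of the identity, and its kernel is $T_Z\mathcal Z$ (see \cite{DPS} and \cite{CFW}).

Let $\Pi_Z$ be the orthogonal projection onto $(T_Z\mathcal Z)^\perp$, and let $L_Z$ be the restriction of $I''(Z)$ to that space. Since $I$ is invariant under translations and dilations, $\|L_Z^{-1}\|$ does not depend on $Z$. For the same reason, $I''(Z+\phi)-I''(Z)\to0$ as $\|\phi\|\to0$, uniformly in $Z$.

For $Z=U_{\mu,y}$ put $R=|y|/\mu$. Then $N_r(Z)=N_r(U_{1/R})$, which tends to $0$ as $R\to\infty$ for $r=2,q$. By the H\"older and Hardy--Sobolev inequalities,
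\begin{gather*}
\|E'(Z)\|\le C\delta(Z),\qquad\text{where }\delta(Z)=\lambda N_2(Z)^{\frac12}+N_q(Z)^{1-\frac1q},\\
\|E''(Z+\phi)\|\le C\big(\lambda+N_q(Z)^{1-\frac2q}+\|\phi\|^{q-2}\big).
\end{gather*}
Thus, for $R\ge R_0$ large and $\lambda\le\lambda_0$ small, the map
\[
\phi\mapsto\phi-L_Z^{-1}\Pi_Z\Phi_\gamma'(Z+\phi)
\]
is a $\frac12$-contraction of a fixed small ball of $(T_Z\mathcal Z)^\perp$. Its fixed point satisfies $\|\phi_Z\|\le C\delta(Z)$. By the implicit function theorem, it depends on $Z$ in a $C^1$ way. Put $\varphi(Z)=\Phi_\gamma(Z+\phi_Z)$.

Critical points of $\varphi$ give critical points of $\Phi_\gamma$. Indeed, $\Phi_\gamma'(Z+\phi_Z)=\sum_ic_iZ_i$, where the $Z_i=\partial_iZ$ are the derivatives with respect to $(\mu,y)$. Differentiating $\langle Z_i,\phi_Z\rangle=0$, we get
\[
\partial_j\varphi=\sum_ic_i\big(\langle Z_i,Z_j\rangle-\langle\partial_jZ_i,\phi_Z\rangle\big).
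\]
After multiplication by $\mu^2$, the matrix on the right is a small perturbation of a fixed invertible one. So $\nabla\varphi=0$ forces all $c_i$ to vanish.

By uniqueness of $\phi_Z$, the function $\varphi$ is invariant under dilations and orthogonal maps. It therefore depends only on $R$. Taylor's formula gives $|\varphi(Z)-c_\infty-E(Z)|\le C\delta(Z)^2$. Since $2-\frac2q>1$, we can enlarge $R_0$ and decrease $\lambda_0$ so that
\[
\frac\lambda4N_2(Z)-\frac2qN_q(Z)\le\varphi(Z)-c_\infty\le\lambda N_2(Z)-\frac1{2q}N_q(Z)\qquad(R\ge R_0).
\]
For all small $\lambda>0$, the upper bound gives $\varphi<c_\infty$ at $R=R_0$. By Lemma \ref{bubble}, $\varphi>c_\infty$ for large $R$, and $\varphi\to c_\infty$ as $R\to\infty$. So $\varphi$ has a maximum at some $R>R_0$.

The corresponding function $u=Z+\phi_Z$ is a solution with $\Phi_\gamma(u)>c_\infty\ge c(\gamma)$. It is thus not a ground state. Finally, $\|Z-Z(-\,\cdot)\|^2\to2S^{n/\alpha}$ as $R\to\infty$, while $\phi_Z$ is small. If $R_0$ was chosen large enough, $u$ is not even, and hence not radial. This proves (1).

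\subsection{End of proof of Theorem \ref{break}}

Assume $s<n-\alpha$, and recall that $c(\gamma)\le c_\infty$ for $\gamma\le0$. Let $u$ be a radial solution.

If $n\ge2$, both $p$ and $q$ are subcritical for $H^{\frac\alpha2}(\R)$. Given $\epsilon\in(0,\frac12)$, interpolation therefore gives $N_r(u)^{2/r}\le\epsilon\|u\|_\gamma^2$ for $r=p,q$, provided that $-\gamma$ is large. The identity $\|u\|_\gamma^2=N_p(u)+N_q(u)$ then forces $\|u\|_\gamma^2\ge1/\epsilon$. By (\ref{bounded}), $\Phi_\gamma(u)>c_\infty$ if $\epsilon$ is small.

If $n=1$, let $\bar u=u\mathbf 1_{\{x>0\}}$. The kernel $K$ has a finite integral $C_0$ between the two lines of $\Cy$. Hence $\bar u\in\Hs$ and $\|u\|_\gamma^2\ge2\|\bar u\|_{\gamma+C_0}^2$. It follows that
\[
\Phi_\gamma(u)=\max_\kappa\Phi_\gamma(\kappa u)\ge2\max_\kappa\Phi_{\gamma+C_0}(\kappa\bar u)\ge2c(\gamma+C_0).
\]
As $\gamma\to-\infty$, $c(\gamma)$ increases to a finite positive limit. So $2c(\gamma+C_0)>c(\gamma)$ when $-\gamma$ is large.

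In both cases $u$ is not a ground state. This proves (2). \qed

\begin{thebibliography}{99}\small
\bibitem{AIKN} T. Akahori, S. Ibrahim, H. Kikuchi, H. Nawa, Non-existence of ground states and gap of variational problems for combined power-type nonlinear scalar field equations involving the Sobolev critical exponent in three space dimensions, arXiv:2112.05398.
\bibitem{AM} A. Ambrosetti, A. Malchiodi, \emph{Perturbation Methods and Semilinear Elliptic Problems on $\R^n$}, Birkh\"auser, 2006.
\bibitem{Ao} W. Ao, H. Chan, A. DelaTorre, M. A. Fontelos, M. Gonz\'alez, J. Wei, ODE methods in non-local equations, J. Math. Study 53 (2020).
\bibitem{ADG} W. Ao, A. DelaTorre, M. Gonz\'alez, Symmetry and symmetry breaking for the fractional Caffarelli--Kohn--Nirenberg inequality, J. Funct. Anal. 282 (2022).
\bibitem{BN} H. Brezis, L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, Comm. Pure Appl. Math. 36 (1983).
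\bibitem{CS} X. Cabr\'e, Y. Sire, Nonlinear equations for fractional Laplacians, I, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014).
\bibitem{CFW} S. Chen, R. L. Frank, T. Weth, Remainder terms in the fractional Sobolev inequality, Indiana Univ. Math. J. 62 (2013).
\bibitem{Chen} W. Chen, Fractional elliptic problems with two critical Sobolev--Hardy exponents, Electron. J. Differential Equations 2018, No. 22.
\bibitem{DPG} J. D\'avila, M. del Pino, I. Guerra, Non-uniqueness of positive ground states of non-linear Schr\"odinger equations, Proc. London Math. Soc. 106 (2013).
\bibitem{DPS} J. D\'avila, M. del Pino, Y. Sire, Nondegeneracy of the bubble in the critical case for nonlocal equations, Proc. Amer. Math. Soc. 141 (2013).
\bibitem{DG} A. DelaTorre, M. Gonz\'alez, Isolated singularities for a semilinear equation for the fractional Laplacian arising in conformal geometry, Rev. Mat. Iberoam. 34 (2018).
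\bibitem{DGK} N. De Nitti, F. Glaudo, T. K\"onig, Non-degeneracy, stability and symmetry for the fractional Caffarelli--Kohn--Nirenberg inequality, arXiv:2403.02303.
\bibitem{DMPS} S. Dipierro, L. Montoro, I. Peral, B. Sciunzi, Qualitative properties of positive solutions to nonlocal critical problems involving the Hardy--Leray potential, Calc. Var. Partial Differential Equations 55 (2016).
\bibitem{FPR} R. Filippucci, P. Pucci, F. Robert, On a $p$-Laplace equation with multiple critical nonlinearities, J. Math. Pures Appl. 91 (2009).
\bibitem{FLS} R. L. Frank, E. Lenzmann, L. Silvestre, Uniqueness of radial solutions for the fractional Laplacian, Comm. Pure Appl. Math. 69 (2016).
\bibitem{FLSe} R. L. Frank, E. H. Lieb, R. Seiringer, Hardy--Lieb--Thirring inequalities for fractional Schr\"odinger operators, J. Amer. Math. Soc. 21 (2008).
\bibitem{GS} N. Ghoussoub, S. Shakerian, Borderline variational problems involving fractional Laplacians and critical singularities, Adv. Nonlinear Stud. 15 (2015), 527--555.
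\bibitem{JW1} S. Jarohs, T. Weth, Symmetry via antisymmetric maximum principles in nonlocal problems of variable order, Ann. Mat. Pura Appl. 195 (2016).
\bibitem{JW2} S. Jarohs, T. Weth, On the strong maximum principle for nonlocal operators, Math. Z. 293 (2019).
\bibitem{JZZ} Y. Jiang, X. Zeng, H. Zhou, Uniqueness and nondegeneracy of positive solutions for a class of fractional Schr\"odinger equations in $\R$, arXiv:2611.20376.
\bibitem{LY} G. Li, T. Yang, The existence of a nontrivial weak solution to a double critical problem involving fractional Laplacian in $\R^n$ with a Hardy term, arXiv:1908.02536.
\bibitem{Lieb} E. H. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities, Ann. of Math. 118 (1983).
\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984).
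\bibitem{Muckenhoupt} B. Muckenhoupt, Weighted norm inequalities for the Hardy maximal function, Trans. Amer. Math. Soc. 165 (1972).
\bibitem{MN} R. Musina, A. I. Nazarov, Complete classification and nondegeneracy of minimizers for the fractional Hardy--Sobolev inequality, and applications, J. Differential Equations 280 (2021).
\bibitem{Silvestre} L. Silvestre, Regularity of the obstacle problem for a fractional power of the Laplace operator, Comm. Pure Appl. Math. 60 (2007).
\bibitem{SZZ} X. Su, C. Zhang, J. Zhang, Uniqueness of positive solutions of mixed Laplacian and fractional Laplacian in $\R$, arXiv:2611.12035.
\bibitem{WW} J. Wei, Y. Wu, Normalized solutions for Schr\"odinger equations with critical Sobolev exponent and mixed nonlinearities, arXiv:2102.04030.
\bibitem{Willem} M. Willem, \emph{Minimax Theorems}, Birkh\"auser, 1996.
\bibitem{Yafaev} D. Yafaev, Sharp constants in the Hardy--Rellich inequalities, J. Funct. Anal. 168 (1999).
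\end{thebibliography}

\end{document}
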